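\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\kk}{\Bbbk}
\newcommand{\AW}{AW}
\newcommand{\DJa}{DJ}
\newcommand{\cupone}{\mathbin{\cup_1}}
\newcommand{\cuptwo}{\mathbin{\cup_2}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Formality via divided powers]
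  {Homotopy Gerstenhaber formality\\via divided powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Franz has shown that the normalized cochains on a Davis--Janusz\-kie\-wicz
  space admit a quasi-isomorphism of homotopy Gerstenhaber algebras to the
  face ring, over any commutative ring. We give a short and elementary proof.
  The quasi-isomorphism evaluates a cochain on divided powers of
  \(2\)-simplices, and the homotopy Gerstenhaber operations vanish on these
  cycles because each of their terms has a degenerate factor.
\end{abstract}

\maketitle

\section{Introduction}

Let \(T\) be a torus of rank~\(n\), and let \(\kk\) be a commutative ring.
The normalized cochains on the classifying space~\(BT\) form a differential
graded algebra (dga)~\(C^*(BT)\) whose cohomology is a polynomial ring
\(\kk[t_1,\dots,t_n]\). The cup product of cochains is commutative only up to
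a homotopy, the \(\cupone\)-product. A classical result says that this defect
disappears under a suitable map to cohomology \cite[Thm.~4.1]{GM}.

\begin{theorem}[Gugenheim--May]
  The dga~\(C^*(BT)\) admits a quasi-isomorphism onto~\(H^*(BT)\)
  whose kernel contains every \(\cupone\)-product.
\end{theorem}

The \(\cupone\)-product belongs to a sequence of operations
\(E_1\),~\(E_2\),~\dots\ that make any cochain algebra a homotopy Gerstenhaber
algebra (hga) \cite{Baues,GV}. A commutative graded algebra is regarded as an
hga in which all these operations are zero. Franz extended the theorem above to
the whole sequence \cite[Thm.~9.6]{Fhomog}, \cite[Thm.~1.2]{FDJ}.

\begin{theorem}[Franz]
  \label{thm:intro-BT}
  For any~\(\kk\), the hga~\(C^*(BT)\) admits a quasi-isomorphism
  onto~\(H^*(BT)\).
\end{theorem}

The Davis--Janusz\-kie\-wicz space~\(\DJa_\Sigma\) of a finite simplicial
complex, or more generally of a finite simplicial poset~\(\Sigma\), is glued
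together from classifying spaces of tori, one for each simplex. Its cohomology
is the face ring~\(\kk[\Sigma]\). Formality of the dga~\(C^*(\DJa_\Sigma)\)
was proved for simplicial complexes by Franz~\cite{Fthesis} and by
Notbohm--Ray~\cite{NR}. The main result of~\cite{FDJ} is the following
stronger statement, see Theorems~1.3 and~6.2 and Corollary~6.3 there.

\begin{theorem}[Franz]
  \label{thm:intro-DJ}
  For any~\(\kk\) and any finite simplicial poset~\(\Sigma\), the
  hga~\(C^*(\DJa_\Sigma)\) admits a quasi-isomorphism onto~\(\kk[\Sigma]\)
  that is natural for vertex-preserving morphisms. This holds for both the
  simplicial and the topological version of~\(\DJa_\Sigma\).
\end{theorem}

The purpose of this note is to give a simpler proof of both theorems.
The space~\(BT\) can be taken to be a commutative monoid, so that its chains
carry the shuffle product~\(*\). We pick \(2\)-simplices \(x_1\),~\dots,~\(x_n\)
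with trivial faces that represent a basis of~\(\pi_2(BT)\) and set
\begin{equation}
  \label{eq:intro}
  f(\beta)=\sum_{\alpha\in\N^n}
  \beta\biggl(\frac{x_1^{\alpha_1}*\dots*x_n^{\alpha_n}}
                   {\alpha_1!\cdots\alpha_n!}\biggr)\,
  t_1^{\alpha_1}\cdots t_n^{\alpha_n}
\end{equation}
for a cochain~\(\beta\). The fractions are integral cycles, and \(f\) is
multiplicative by the binomial theorem. That \(f\) annihilates the
operations~\(E_k\) is the content of Theorem~\ref{thm:vanishing}, whose proof
only asks which faces of a shuffle are degenerate. For a simplicial
complex~\(\Sigma\), the map in Theorem~\ref{thm:intro-DJ} is given by the same
sum, restricted to those~\(\alpha\) whose support is a simplex of~\(\Sigma\).

\smallskip

We know of three earlier approaches. The two proofs by Franz define a map
recursively from the Koszul complex to the chains on the universal
bundle~\(ET\), show that it is an equivariant map of coalgebras, and push it
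down to~\(BT\). In~\cite[Sec.~9]{Fhomog} the operations are then shown to
vanish by an induction that follows this recursion. In~\cite{FDJ} this step
rests on a commutation rule between interval cut operations and the shuffle
map, which requires a careful comparison of signs. Horel~\cite{Horel} obtains
\(E_2\)-formality over~\(\mathbb F_p\) by obstruction theory; this gives an
equivalence in the homotopy category instead of a strict map over any ring.
The present proof needs no universal bundle, Koszul complex, recursion or
obstruction theory. Its only sign computation is that a permutation of pairs
is even. It also applies directly to singular cochains, so that no comparison
between simplicial and topological models is necessary.

The closest earlier work is~\cite[Sec.~9]{Fhomog}, from which we take the
notion of an enclave and the idea of proving vanishing one simplex at a time.
The passage from tori to~\(\DJa_\Sigma\) in Section~\ref{sec:DJ} is the usual
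limit argument, as in~\cite{NR,FDJ}. Divided powers for the shuffle product go
back to Eilenberg--Mac\,Lane and Cartan \cite{EML,Cartan}; see~\cite{Richter}
for a modern account, and \cite{ST} for a recent use of divided powers in
formality results for Hopf algebras of chains. Our contribution is the
observation that the operations vanish on these classical cycles for an
elementary reason.

\section{Preliminaries}

\subsection{Simplicial sets}

We write \([p]=\{0,\dots,p\}\). Given a \(p\)-simplex~\(x\) of a simplicial
set~\(X\) and a weakly increasing map~\(\nu\colon[q]\to[p]\), we let
\(x(\nu)\) be the resulting \(q\)-simplex. We often view \(\nu\) as the
sequence of its values. If \(\nu(e)=\nu(e+1)\), then \(x(\nu)\) lies in the
image of the degeneracy map~\(s_e\).

Normalized chains and cochains with coefficients in~\(\kk\) are denoted
by~\(C(X)\) and~\(C^*(X)\); for a topological space we use its singular
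complex. The cup product is the transpose of the Alexander--Whitney
diagonal~\(\Delta\) of~\(C(X)\). The group~\(C(X;\Z)\) is free on the
non-degenerate simplices. Hence non-zero integers can be cancelled in
it and in its tensor powers.

\subsection{Shuffle products}
\label{sec:shuffle}

Let \(B\) be a commutative simplicial monoid. We denote the identity element
of each~\(B_p\) by~\(1\) and take it as basepoint. The shuffle map followed by
the multiplication of~\(B\) defines a product~\(*\) on~\(C(B)\). We use the
following classical fact: this product is associative, unital and graded
commutative, the differential is a derivation of it, and \(\Delta\) is
multiplicative. See \cite[Part~I, \S\S5--6]{EML} and \cite[\S17]{EM},
or \cite[App.~A]{GM}.

We spell out the product of \(m\ge0\) simplices
\(x_1\),~\dots,~\(x_m\in B_2\). By a \emph{word} we mean a sequence
\(w=(w_1,\dots,w_{2m})\) containing each of the letters \(1\),~\dots,~\(m\)
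exactly twice. It determines weakly increasing maps
\begin{equation}
  \lambda_i\colon[2m]\to[2],\qquad
  \lambda_i(j)=\#\{\,h\le j\mid w_h=i\,\}
  \qquad(1\le i\le m).
\end{equation}
Thus \(\lambda_i(j-1)<\lambda_i(j)\) if and only if \(i=w_j\).
By the definition of the shuffle map,
\begin{equation}
  \label{eq:shuffle}
  x_1*\dots*x_m=\sum_w\sign(w)\,x_w,
  \qquad
  x_w=x_1(\lambda_1)\cdots x_m(\lambda_m)\in B_{2m}.
\end{equation}
Here \(\sign(w)\) is the sign of the permutation that sorts \(w\) into
\((1,1,\dots,m,m)\) without interchanging equal letters.

\subsection{Divided powers}

A simplex~\(x\in B_2\) is \emph{spherical} if its three faces are equal
to~\(1\). Equivalently, \(x(\nu)=1\) whenever \(\nu\colon[q]\to[2]\) is not
surjective. In~\(C(B)\) such a simplex satisfies
\begin{equation}
  \label{eq:primitive}
  dx=0\qquad\text{and}\qquad\Delta x=x\otimes1+1\otimes x,
\end{equation}
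because \(1\in B_1\) is degenerate. We write \(x^m\) for the \(m\)-th power
of~\(x\) with respect to~\(*\), and \(\alpha!=\alpha_1!\cdots\alpha_n!\)
for~\(\alpha\in\N^n\).

\begin{lemma}
  \label{lem:divided}
  Let \(x_1\),~\dots,~\(x_n\in B_2\) be spherical. For each~\(\alpha\in\N^n\)
  there is a unique chain~\(c_\alpha\in C(B;\Z)\) with
  \(\alpha!\,c_\alpha=x_1^{\alpha_1}*\dots*x_n^{\alpha_n}\). Moreover,
  \begin{equation*}
    dc_\alpha=0\qquad\text{and}\qquad
    \Delta c_\alpha=\sum_{\alpha'+\alpha''=\alpha}c_{\alpha'}\otimes c_{\alpha''}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Consider \eqref{eq:shuffle} with all \(m\) simplices equal to the same~\(x\).
  The symmetric group~\(S_m\) acts freely on words by renaming the letters.
  This does not change~\(x_w\), as \(B\) is commutative. Nor does it
  change~\(\sign(w)\), as a permutation of blocks of length~\(2\) is even.
  So \(x^m\) is divisible by~\(m!\), and \(c_\alpha\) exists.
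  After multiplication by~\(\alpha!\), the two formulas follow
  from~\eqref{eq:primitive} by the Leibniz rule and the binomial theorem.
  We may then cancel~\(\alpha!\), which also gives uniqueness.
\end{proof}

The image of~\(c_\alpha\) in~\(C(B)=C(B;\Z)\otimes\kk\) is denoted by the
same symbol.

\begin{example}
  For \(n=1\) we have \(c_0=1\), \(c_1=x\) and
  \(c_2=x_{1122}-x_{1212}+x_{1221}\). In general, \(c_m\) is a sum over
  the perfect matchings of~\(\{1,\dots,2m\}\).
\end{example}

\section{Interval cut operations}

Let \(u=(u(1),\dots,u(N))\) be a surjection onto~\(\{1,\dots,l\}\) in which
neighbouring values are distinct. Its \emph{interval cut operation}
\cite[Sec.~2.2]{BF} is the natural map \(\AW_u\colon C(X)\to C(X)^{\otimes l}\)
given on a \(p\)-simplex~\(x\) by
\begin{equation}
  \label{eq:cut}
  \AW_u(x)=\sum_{0=p_0\le p_1\le\dots\le p_N=p}
  \pm\,x(\nu_1)\otimes\dots\otimes x(\nu_l).
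\end{equation}
The sequence~\(\nu_s\) is obtained by listing, from left to right, the integers
in all intervals~\([p_{h-1},p_h]\) with~\(u(h)=s\). The signs will play no role.

Following~\cite[Sec.~9]{Fhomog}, we say that \(u\) has an \emph{enclave}
between the positions \(r\) and~\(r'\ge r+2\) if \(u(r)=u(r')\) and if the
values taken strictly between \(r\) and~\(r'\) are taken nowhere else.
For instance, \(u\) has an enclave if exactly one of its values is repeated;
such surjections are called strongly biased in~\cite{FDJ}.

\begin{theorem}
  \label{thm:vanishing}
  Let \(x_1\),~\dots,~\(x_m\) be spherical simplices in a commutative
  simplicial monoid. If \(u\) has an enclave, then \(\AW_u(x_w)=0\)
  for every word~\(w\).
\end{theorem}

\begin{proof}
  We begin with an observation about a weakly increasing
  sequence~\(\nu\) in~\([2m]\).
  \begin{enumerate}[label=(\(\dagger\)),leftmargin=0.4in]
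  \item If \(x_w(\nu)\) is non-degenerate, then for any two successive entries
    \(\nu(e)\), \(\nu(e+1)\) there is a letter~\(i\) such that
    \(\lambda_i\) increases from the first to the second and
    \(\lambda_i\circ\nu\) is surjective.
  \end{enumerate}
  Otherwise each factor of
  \(x_w(\nu)=\prod_i x_i(\lambda_i\circ\nu)\) would lie in the image
  of~\(s_e\), either because \(\lambda_i\circ\nu\) agrees at \(e\) and~\(e+1\)
  or because the factor equals~\(1\). Since \(s_e\) is a homomorphism,
  \(x_w(\nu)\) would be degenerate.

  Now suppose that some term of~\eqref{eq:cut} for~\(x_w\) has no degenerate
  factor. Let the enclave lie between \(r\) and~\(r'\), and set \(s=u(r)\),
  \(a=p_r\) and~\(b=p_{r'-1}\). Then \(a\) and~\(b\) are successive entries
  of~\(\nu_s\). Let \(i\) be a letter provided for them by~(\(\dagger\)).
  As \(\lambda_i\circ\nu_s\) takes the value~\(1\), it cannot jump from
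  \(\lambda_i(a)=0\) to~\(\lambda_i(b)=2\). Therefore the restriction
  of~\(\lambda_i\) to~\([a,b]\) is not surjective.

  Since \(\lambda_i(a)<\lambda_i(b)\), there is a~\(j\) with \(a<j\le b\)
  and~\(w_j=i\). The numbers \(j-1\) and~\(j\) lie in a common
  interval~\([p_{h-1},p_h]\) with \(r<h<r'\), so they are successive entries
  of~\(\nu_{u(h)}\). By the definition of an enclave, all entries of this
  sequence lie in~\([a,b]\). Hence \(\lambda_i\circ\nu_{u(h)}\) is not
  surjective. But \(\lambda_i\) is the only one of the maps
  \(\lambda_1\),~\dots,~\(\lambda_m\) that increases from \(j-1\) to~\(j\).
  This contradicts~(\(\dagger\)).
\end{proof}

\section{Homotopy Gerstenhaber algebras}

An hga is an augmented dga~\(A\) with operations
\(E_k\colon A\otimes A^{\otimes k}\to A\) of degree~\(-k\) for~\(k\ge1\),
subject to identities that we will not need, see~\cite{GV}. Morphisms are maps
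of augmented dgas that commute with the operations. In particular, an hga
morphism to a commutative graded algebra is a map of augmented dgas that
vanishes on the image of each~\(E_k\).

The cochains on a pointed simplicial set form an hga \cite[\S1.6.6]{BF}.
Up to sign, \(E_k\) is the transpose of~\(\AW_u\) for
\begin{equation}
  \label{eq:Ek}
  u=(1,2,1,3,1,\dots,1,k+1,1),
\end{equation}
or for \(u=(k+1,1,k+1,2,\dots,k+1,k,k+1)\) in the opposite convention.
Both surjections have an enclave, so the convention does not matter in what
follows.

\begin{proposition}
  \label{prop:hga-map}
  Let \(x_1\),~\dots,~\(x_n\) be spherical simplices in a commutative
  simplicial monoid~\(B\), and let \(t_1\),~\dots,~\(t_n\) be variables of
  degree~\(2\). Then
  \begin{equation*}
    f\colon C^*(B)\to\kk[t_1,\dots,t_n],\qquad
    \beta\mapsto\sum_{\alpha\in\N^n}\beta(c_\alpha)\,t^\alpha
  \end{equation*}
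  is a morphism of hgas. More generally, \(f\) annihilates the transpose
  of~\(\AW_u\) for every~\(u\) having an enclave.
\end{proposition}

\begin{proof}
  The sum is finite for degree reasons. Since \(c_0=1\), the map preserves
  unit and augmentation. By Lemma~\ref{lem:divided} we have \(f(d\beta)=0\) and
  \begin{equation*}
    f(\beta\cup\gamma)=\sum_{\alpha',\alpha''}
    \beta(c_{\alpha'})\,\gamma(c_{\alpha''})\,t^{\alpha'+\alpha''}
    =f(\beta)\,f(\gamma);
  \end{equation*}
  no signs occur because all~\(c_\alpha\) have even degree. Finally, apply
  \eqref{eq:shuffle} and Theorem~\ref{thm:vanishing} to the list containing
  \(\alpha_i\) copies of each~\(x_i\). This gives
  \(\AW_u(\alpha!\,c_\alpha)=0\) over~\(\Z\). Hence \(\AW_u(c_\alpha)=0\)
  over~\(\Z\), and therefore over~\(\kk\).
\end{proof}

\section{Formality of \texorpdfstring{\(BT\)}{BT}}
\label{sec:BT}

We let \(BT\) stand for either of the following commutative simplicial monoids.
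\begin{enumerate}[label=(\alph*),leftmargin=0.4in]
\item The simplicial classifying space~\(\overline W T\)
  \cite[\S21]{May}, where \(T\) is the singular complex of a compact or
  algebraic torus of rank~\(n\), or the simplicial torus~\(\overline W\Z^n\).
  It is a simplicial abelian group.
\item The singular complex of~\((\CP^\infty)^n\). Here \(\CP^\infty\) is the
  space of lines in the polynomial ring~\(\C[z]\), and its product is induced
  by the multiplication of polynomials \cite[Sec.~3.C]{Hatcher}.
\end{enumerate}
In both cases \(BT\) is a Kan complex of type~\(K(\Z^n,2)\). By the definition
of the homotopy groups of a Kan complex, there are spherical simplices
\(x_1\),~\dots,~\(x_n\) representing a basis of \(\pi_2(BT)=H_2(BT;\Z)\).
We identify \(H^*(BT)\) with \(\kk[t_1,\dots,t_n]\) by letting the~\(t_i\)
be the dual basis of~\(H^2(BT)\).

\begin{theorem}
  \label{thm:BT}
  Let \(f\colon C^*(BT)\to H^*(BT)\) be the hga morphism given by
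  Proposition~\ref{prop:hga-map} for these simplices.
  \begin{enumerate}[label=\textup{(\roman*)},leftmargin=0.4in]
  \item The map~\(f\) induces the identity in cohomology.
  \item If \(T\) is decomposed into circles and each~\(x_i\) is chosen in the
    \(i\)-th factor of~\(BT=(BS^1)^n\), then \(f\) is natural for coordinate
    inclusions and projections.
  \end{enumerate}
\end{theorem}

\begin{proof}
  A \(2\)-cocycle~\(\beta\) is sent to \(\sum_i\beta(x_i)\,t_i\), which is its
  cohomology class. So the algebra map~\(H^*(f)\) fixes the generators~\(t_i\).
  This proves~(i).

  Coordinate inclusions and projections are homomorphisms, hence preserve
  shuffle products. An inclusion sends each~\(c_\alpha\) to the chain of the
  same name. So does a projection, unless \(\alpha_i>0\) for a factor that is
  omitted. In that case \(x_i\) maps to the degenerate simplex~\(1\), and
  \(c_\alpha\) maps to~\(0\). This proves~(ii).
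\end{proof}

This establishes Theorem~\ref{thm:intro-BT}. Any other topological model
of~\(BT\) receives a pointed weak equivalence from~\((\CP^\infty)^n\), along
which we can first restrict cochains.

\begin{remark}
  The generators may also be represented by \(\kk\)-linear combinations
  \(z_i=\sum_j r_{ij}\,y_j\) of spherical simplices~\(y_j\), just as linear
  combinations of loops are allowed in~\cite{FDJ}. One applies
  Proposition~\ref{prop:hga-map} to the~\(y_j\) and substitutes
  \(\sum_i r_{ij}\,t_i\) for the \(j\)-th variable. The resulting hga morphism
  sends a \(2\)-cocycle~\(\beta\) to \(\sum_i\beta(z_i)\,t_i\), so the proof
  above applies again.
\end{remark}

We can also recover Franz's supplement on \(\cuptwo\)-products
\cite[Addendum~5.4]{FDJ}, which is not needed for
Theorem~\ref{thm:intro-DJ}. The idea of symmetrizing the representatives
comes from~\cite[Sec.~9]{Fhomog}.

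\begin{addendum}
  \label{add:BT}
  If \(2\) is a unit in~\(\kk\), then \(f\) can be replaced by an hga
  morphism~\(\tilde f\) that has the properties stated in
  Proposition~\ref{prop:hga-map} and Theorem~\ref{thm:BT} and sends the
  \(\cuptwo\)-product of any two cocycles to~\(0\).
\end{addendum}

\begin{proof}
  Let \(\iota\) be the involution of the monoid~\(BT\) given by inversion in
  case~(a) and by complex conjugation in case~(b). It acts by~\(-1\)
  on~\(H_2(BT)\), hence by~\((-1)^k\) on~\(H^{2k}(BT)\). Apply
  Proposition~\ref{prop:hga-map} to the \(2n\) simplices \(x_i\)
  and~\(\iota x_i\), and define \(\tilde f\) by substituting \(t_i/2\) and
  \(-t_i/2\) for the corresponding variables. The proof of
  Theorem~\ref{thm:BT} carries over. Because \(\iota\) interchanges \(x_i\)
  and~\(\iota x_i\), we also have
  \(\tilde f(\iota^*\beta)=(-1)^k\tilde f(\beta)\)
  for every cochain~\(\beta\) of degree~\(2k\).

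  The \(\cuptwo\)-product is natural of degree~\(-2\) and satisfies
  \cite[Thm.~5.1]{Steenrod}
  \begin{equation*}
    d(\beta\cuptwo\gamma)\pm d\beta\cuptwo\gamma\pm\beta\cuptwo d\gamma
    =\pm\,\beta\cupone\gamma\pm\gamma\cupone\beta.
  \end{equation*}
  As \(\tilde f\) annihilates coboundaries and \(\cupone\)-products, the value
  \(q=\tilde f(\beta\cuptwo\gamma)\) on two cocycles depends only on their
  classes, and bilinearly so. We may thus assume that they have even degrees
  \(2k\) and~\(2l\). Then
  \begin{equation*}
    (-1)^{k+l-1}q=\tilde f\bigl(\iota^*(\beta\cuptwo\gamma)\bigr)
    =\tilde f(\iota^*\beta\cuptwo\iota^*\gamma)=(-1)^{k+l}q,
  \end{equation*}
  so \(q=0\).
\end{proof}

\section{Davis--Januszkiewicz spaces}
\label{sec:DJ}

Let \(\Sigma\) be a finite \emph{simplicial poset}: it has a least
element~\(\hat0\), and each interval~\([\hat0,\sigma]\) is a Boolean lattice.
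Its vertices are assumed to lie in a finite set~\(V\), which may have further
elements. Write \(V(\sigma)\subset V\) for the set of vertices below~\(\sigma\).
Each subset of~\(V(\sigma)\) is then of the form~\(V(\tau)\) for exactly
one~\(\tau\le\sigma\). A \emph{simplicial subposet} is a non-empty downward
closed subset. A map of posets \(\kappa\colon\Sigma\to\Sigma'\) is
\emph{vertex-preserving} if \(V(\kappa(\sigma))=V(\sigma)\) for all~\(\sigma\).

Let \(BS^1\) be either the simplicial classifying space of a circle as in~(a)
above or the CW~complex~\(\CP^\infty\). The Davis--Janusz\-kie\-wicz space and
the face ring of~\(\Sigma\) are
\begin{alignat}{2}
  \DJa_\Sigma&=\colim_{\sigma\in\Sigma}\DJa_\sigma,
  &\qquad \DJa_\sigma&=(BS^1)^{V(\sigma)},\\
  \kk[\Sigma]&=\lim_{\sigma\in\Sigma}\kk[\sigma],
  &\qquad \kk[\sigma]&=\kk[\,t_v\mid v\in V(\sigma)\,].
\end{alignat}
The structure maps are coordinate inclusions in the first line, and they set
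variables to zero in the second. The limit agrees with the description of the
face ring by generators and relations \cite[Lemma~3.5.11]{BP}.
A vertex-preserving map~\(\kappa\) induces maps
\(\DJa_\Sigma\to\DJa_{\Sigma'}\) and \(\kk[\Sigma']\to\kk[\Sigma]\) through the
equalities \(\DJa_\sigma=\DJa_{\kappa(\sigma)}\) and
\(\kk[\sigma]=\kk[\kappa(\sigma)]\).

Fix a spherical simplex~\(x\) representing a generator of~\(\pi_2(BS^1)\),
and let \(x_v\) be its copy in the factor indexed by~\(v\). This identifies
\(H^*(\DJa_\sigma)\) with~\(\kk[\sigma]\). The next statement is well known;
we include the proof for completeness.

\begin{lemma}
  \label{lem:cohomology}
  Restriction to the~\(\DJa_\sigma\) gives an isomorphism
  \(H^*(\DJa_\Sigma)\to\kk[\Sigma]\).
\end{lemma}

\begin{proof}
  Sort monomials by the variables they involve. This shows that
  \(\kk[\Sigma]\) has a basis indexed by the pairs
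  \((\tau,\alpha)\in\Sigma\times\N^V\) with \(\supp\alpha=V(\tau)\).
  Likewise, sort points (or simplices) by the coordinates in which they differ
  from~\(1\). This shows that \(\DJa_\Sigma\) is, as a set, the disjoint union
  of the sets \((BS^1\setminus\{1\})^{V(\tau)}\) for~\(\tau\in\Sigma\).

  We use induction on the size of~\(\Sigma\). The claim is clear if \(\Sigma\)
  has a greatest element. Otherwise \(\Sigma\) is the union of two proper
  simplicial subposets \(\Sigma_1\) and~\(\Sigma_2\). By the previous
  paragraph, the sequence
  \begin{equation*}
    0\to\kk[\Sigma]\to\kk[\Sigma_1]\oplus\kk[\Sigma_2]
    \to\kk[\Sigma_1\cap\Sigma_2]\to0
  \end{equation*}
  is exact, and \(\DJa_\Sigma\) is the union of the subcomplexes
  \(\DJa_{\Sigma_1}\) and~\(\DJa_{\Sigma_2}\), which intersect
  in~\(\DJa_{\Sigma_1\cap\Sigma_2}\). By induction, the surjection above is
  the difference map in the Mayer--Vietoris sequence of this union.
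  Hence \(H^*(\DJa_\Sigma)\) maps isomorphically onto its
  kernel~\(\kk[\Sigma]\).
\end{proof}

Let \(f_\sigma\colon C^*(\DJa_\sigma)\to\kk[\sigma]\) be the map of
Theorem~\ref{thm:BT} for the simplices~\(x_v\) with~\(v\in V(\sigma)\).
We can now prove Theorem~\ref{thm:intro-DJ} in the following form.

\begin{theorem}
  \label{thm:DJ}
  For both versions of~\(\DJa_\Sigma\), the formula
  \begin{equation*}
    f_\Sigma\colon C^*(\DJa_\Sigma)\to\kk[\Sigma],\qquad
    \beta\mapsto
    \bigl(f_\sigma(\beta|_{\DJa_\sigma})\bigr)_{\sigma\in\Sigma}
  \end{equation*}
  defines a quasi-isomorphism of hgas that is natural for vertex-preserving
  maps.
\end{theorem}

\begin{proof}
  The components are compatible by Theorem~\ref{thm:BT}\,(ii). Each of them is
  an hga morphism, hence so is~\(f_\Sigma\). By Theorem~\ref{thm:BT}\,(i), the
  map induced in cohomology is the isomorphism of Lemma~\ref{lem:cohomology}.
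  Naturality holds because \(f_\sigma\) depends only on the set~\(V(\sigma)\).
\end{proof}

\begin{addendum}
  If \(2\) is a unit in~\(\kk\), then there is a natural quasi-isomorphism of
  hgas \(C^*(\DJa_\Sigma)\to\kk[\Sigma]\) that also sends the
  \(\cuptwo\)-product of any two cocycles to~\(0\).
\end{addendum}

\begin{proof}
  Use the maps from Addendum~\ref{add:BT} in place of the~\(f_\sigma\).
\end{proof}

\begin{remark}
  The same formula works for any non-empty CW~subcomplex~\(X\)
  of~\((\CP^\infty)^V\), for example for a product of finite-dimensional
  projective spaces. We have \(H^*(X)=\kk[\,t_v\mid v\in V\,]/I\), where \(I\)
  is spanned by the~\(t^\alpha\) such that \(\prod_v\CP^{\alpha_v}\) is not
  contained in~\(X\). Choose \(x\) inside~\(\CP^1\), the space of lines spanned
  by polynomials of degree at most~\(1\). Then \(c_\alpha\) is supported
  on~\(\prod_v\CP^{\alpha_v}\). So the reduction of~\(f\) modulo~\(I\) factors
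  through the surjection \(C^*((\CP^\infty)^V)\to C^*(X)\), and the resulting
  hga morphism \(C^*(X)\to H^*(X)\) induces the identity in cohomology.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Baues}
H.-J.~Baues,
The double bar and cobar constructions,
\textit{Compositio Math.}~\textbf{43} (1981), 331--341

\bibitem{BF}
C.~Berger, B.~Fresse,
Combinatorial operad actions on cochains,
\textit{Math.\ Proc.\ Camb.\ Philos.\ Soc.}~\textbf{137} (2004), 135--174

\bibitem{BP}
V.~M.~Buchstaber, T.~E.~Panov,
\textit{Toric topology},
Amer.\ Math.\ Soc., Providence, RI 2015

\bibitem{Cartan}
H.~Cartan,
\textit{Alg\`ebres d'Eilenberg--Mac\,Lane et homotopie},
S\'eminaire Henri Cartan~\textbf{7} (1954/55)

\bibitem{EML}
S.~Eilenberg, S.~Mac\,Lane,
On the groups \(H(\Pi,n)\), I and~II,
\textit{Ann.\ of Math.\ (2)}~\textbf{58} (1953), 55--106, and
\textbf{60} (1954), 49--139

\bibitem{EM}
S.~Eilenberg, J.~C.~Moore,
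Homology and fibrations~I. Coalgebras, cotensor product and its derived functors,
\textit{Comment.\ Math.\ Helv.}~\textbf{40} (1966), 199--236

\bibitem{Fthesis}
M.~Franz,
Koszul duality for tori,
doctoral dissertation, Univ.\ Konstanz 2001

\bibitem{Fhomog}
M.~Franz,
The cohomology rings of homogeneous spaces,
\textit{J.~Topol.}~\textbf{14} (2021), 1396--1447;
arXiv:1907.04777

\bibitem{FDJ}
M.~Franz,
Homotopy Gerstenhaber formality of Davis--Januszkiewicz spaces,
\textit{Homology Homotopy Appl.}~\textbf{23} (2021), 325--347;
arXiv:1907.04782

\bibitem{GV}
M.~Gerstenhaber, A.~A.~Voronov,
Homotopy G-algebras and moduli space operad,
\textit{Internat.\ Math.\ Res.\ Notices} (1995), 141--153

\bibitem{GM}
V.~K.~A.~M.~Gugenheim, J.~P.~May,
On the theory and applications of differential torsion products,
\textit{Mem.\ Amer.\ Math.\ Soc.}~\textbf{142} (1974)

\bibitem{Hatcher}
A.~Hatcher,
\textit{Algebraic topology},
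Cambridge Univ.\ Press, Cambridge 2002

\bibitem{Horel}
G.~Horel,
\(E_2\)-formality via obstruction theory,
arXiv:2407.16236

\bibitem{May}
J.~P.~May,
\textit{Simplicial objects in algebraic topology},
Chicago Univ.\ Press, Chicago 1992

\bibitem{NR}
D.~Notbohm, N.~Ray,
On Davis--Januszkiewicz homotopy types~I; formality and rationalisation,
\textit{Algebr.\ Geom.\ Topol.}~\textbf{5} (2005), 31--51

\bibitem{Richter}
B.~Richter,
Divided power structures and chain complexes,
arXiv:0811.4704

\bibitem{ST}
G.~Solomadin, A.~Touz\'e,
On formality of diagrams of Eilenberg--MacLane spaces,
arXiv:2604.22435

\bibitem{Steenrod}
N.~E.~Steenrod,
Products of cocycles and extensions of mappings,
\textit{Ann.\ of Math.\ (2)}~\textbf{48} (1947), 290--320

\end{thebibliography}

\end{document}
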